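# A sharp Liouville theorem without integrability assumptions for the conformally invariant Choquard equation of order n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluck and Marasinghe showed that a solution of $(-\Delta)^{n/2}u=(n-1)!\,I_\mu[e^{\varrho u}]e^{\varrho u}$ is spherical if $e^u\in L^n$, $u=o(|x|^2)$, and the energy exceeds an explicit threshold. We remove the threshold and do not assume finite volume or finite energy: it is enough that the energy in $B_R$ is $o(R)$. This rate is optimal for $\mu>1$. For $\mu\le1$, solutions that are bounded above need no energy condition. For $n=1$, every solution is spherical. The method also applies to the constant $Q$-curvature equation. Finally, we determine the set of finite energies in every dimension.

## 1. Introduction

Let $n\ge1$, $0<\mu<n$ and $\varrho=n-\mu/2$. Put
$$f=e^{\varrho u},\qquad W(x)=I_\mu f(x)=\int_{\mathbb R^n}\frac{f(y)}{|x-y|^\mu}\,dy,\qquad F=Wf .$$
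We study
$$(-\Delta)^{n/2}u=(n-1)!\,F\quad\text{in }\mathbb R^n.\tag{1.1}$$
We also allow $\mu=0$, with the convention $W\equiv1$. Then (1.1) is the constant $Q$-curvature equation.

A *solution* is a function $u$ with $\int|u|(1+|x|)^{-2n}dx<\infty$ and $F\in L^1_{\rm loc}$ that satisfies (1.1) against test functions in $C_c^\infty$. This is the class used in [GM], without the assumption $e^u\in L^n$. The *energy* is $V=\int F\in(0,\infty]$. A solution is *spherical* if
$$u(x)=\log\frac{2\delta}{\delta^2+|x-\bar x|^2}+c_{n,\mu}$$
for some $\delta>0$ and $\bar x$. The equation determines $c_{n,\mu}$, and spherical solutions have $V=|\mathbb S^n|$.

### Known results

**Theorem A.** *A solution with $u=o(|x|^2)$ is spherical in each of the following cases.*

1. (Huang–Niu [HN]) *$n\ge2$, $\mu>0$, $u\in C^n$, $e^{\varrho u}\in L^1$ and $V<\infty$.*
2. (Gluck–Marasinghe [GM]) *$\mu>0$, $e^u\in L^n$ and $V>\frac{n-\mu}{2n-\mu}|\mathbb S^n|$.*
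3. ([CL, L, WX, X, M, JMMX, DMR, H3]) *$\mu=0$ and $V<\infty$.*

For $n=2$, Gluck [G] needs only $e^u\in L^2$. By the Hardy–Littlewood–Sobolev (HLS) inequality, $e^u\in L^n$ implies $V<\infty$. So all these results concern finite energy. The classification results without finite energy that I know concern the local equation in dimension two; see [EGLX, CFG].

The paper [GM] leaves open whether its energy threshold is needed. It also asks how much of the theory for $\mu=0$ extends to $\mu>0$.

### New results

Write $u^\pm=\max(\pm u,0)$, and let $\operatorname{avg}_B$ denote the mean over $B$.

**Theorem 1.** *Let $n\ge1$ and $0\le\mu<n$. Let $u$ be a solution with*
$$\operatorname{avg}_{B_R}u^-=o(R^2)\quad\text{as }R\to\infty.\tag{G}$$
*Then $u$ is spherical if any one of the following holds.*

**(a)** *$\int_{B_R}F=o(R)$, or more generally $\displaystyle\liminf_{R\to\infty}\int\frac{R\,F(y)}{R^2+|y|^2}\,dy=0$.*

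**(b)** *$\mu>0$ and $\int_{B_R}e^{nu}=o(R^{n/(2n-\mu)})$.*

**(c)** *$\operatorname{avg}_{B_R}u^-=o(R)$.*

**(d)** *$0<\mu\le1$ and $u$ is bounded above.*

*Condition (G) is automatic for $n\le2$, and (c) is automatic for $n=1$.*

Part (a) contains Theorem A and shows that the threshold in [GM] is unnecessary. For $n\ge3$, parts (a) and (c) appear to be new even when $\mu=0$.

**Theorem 2.** *Let $n\ge2$, and let $\mu=0$ or $1<\mu<n$. There is a solution depending only on $x'=(x_1,\dots,x_{n-1})$ with $u=-|x'|+O(1)$ and $\int_{B_R}F=O(R)$.*

For these $\mu$, therefore, $o(R)$ cannot be replaced by $O(R)$ in (a) or (c). The range of $\mu$ in (d) is also optimal.

**Theorem 3.** *Let $0<\mu<n$.*

**(i)** *If $u$ is a solution with $V<\infty$, there is a polynomial $q$, bounded above and of degree at most $n-1$, with*
$$u(x)=q(x)-\frac{2V}{|\mathbb S^n|}\log|x|+o(\log|x|).\tag{1.2}$$

**(ii)** *If $n\le4$ and a solution satisfies (a), then $V\le|\mathbb S^n|$, with equality only if it is spherical. Here (G) is not assumed.*

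**(iii)** *Let $n\ge3$ and $0<V<|\mathbb S^n|$. Let $q$ be a polynomial of degree at most $n-1$ tending to $-\infty$ at infinity. Then some solution of energy $V$ satisfies (1.2) and $e^u\in L^n$.*

**(iv)** *If $n\ge5$, every $V>0$ is the energy of a solution with $e^u\in L^n$.*

Consequently the set of finite energies is
$$\{|\mathbb S^n|\}\ \ (n=1,2),\qquad (0,|\mathbb S^n|]\ \ (n=3,4),\qquad (0,\infty)\ \ (n\ge5).$$
Part (i) was proved in [GM] assuming $e^u\in L^n$. Part (iii) shows that $o(R^2)$ in (G) is optimal for $n\ge3$. I do not claim that the exponent in (b) is optimal, and I do not know whether the upper bound in (d) can be dropped.

### Method

We extend $-u$ to a function $w(x,t)$ on the upper half-space and prove the inequality $\partial_tw\le|\nabla_xw|+C/t$ under (a). Following the steepest descent of $w$ then shows that the energy is finite. The algebra behind the inequality is a form of Melnikov's curvature identity [Me]; its use here is inspired by the theory of reflectionless measures [PT]. Theorem A is used only after we have proved that $V=|\mathbb S^n|$ and $u=-(2+o(1))\log|x|$.

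## 2. Preliminaries

Write $\langle y\rangle=\max(1,|y|)$. Fix a radially nonincreasing $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\eta_R=\eta(\cdot/R)$. Constants may depend on $u$ unless stated otherwise. Set
$$d\nu=\frac{2F}{|\mathbb S^n|}\,dx,\qquad m(R)=\nu(B_R),\qquad \Theta(R)=\int\frac{R\,d\nu(y)}{R^2+|y|^2}.$$
With $\gamma=(n-1)!\,|\mathbb S^n|/2$, the equation reads $(-\Delta)^{n/2}u=\gamma\nu$, and $(-\Delta)^{n/2}(-\log|x|)=\gamma\delta_0$. From the definition,
$$\Theta(\Lambda R)\le\Lambda\Theta(R)\quad(\Lambda\ge1),\qquad \Theta(R)\le\frac CR\sum_{j\ge0}4^{-j}m(2^jR).\tag{2.1}$$
In particular, $m(R)=o(R)$ implies $\Theta(R)\to0$.

### Bounds valid for every solution

For a Schwartz function $\varphi$ we have $|(-\Delta)^{n/2}\varphi|\le C\langle x\rangle^{-2n}$, with $C$ controlled by a Schwartz seminorm of $\varphi$ (see [H3, Proposition 2.1]). Testing the equation with $\eta_{2R}$ gives, for $R\ge1$,
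$$m(R)+\operatorname{avg}_{B_R}|u|\le CL(R),\qquad L(R):=\int\frac{R^n|u|\,dx}{(R+|x|)^{2n}}=o(R^n).\tag{2.2}$$
The last equality is dominated convergence. This proves the last sentence of Theorem 1. It also shows that $\nu$ is tempered, so the equation holds against Schwartz functions by density. Note that
$$L(R)\le C\sum_{j\ge0}2^{-jn}\operatorname{avg}_{B_{2^jR}}|u|.\tag{2.3}$$

If $\mu>0$, then $W$ is finite at some point. Hence
$$\int f\langle y\rangle^{-\mu}dy<\infty,\qquad W(x)\le\int_{B_1(x)}\frac{f(y)\,dy}{|x-y|^\mu}+C\langle x\rangle^\mu.\tag{2.4}$$
By (2.4), or by (2.2) if $\mu=0$, we have $\int_{B_R}f\le CR^n$ for $R\ge1$. Using $\varrho u^+\le f$ and Jensen's inequality, we get
$$\operatorname{avg}_{B_R}u^+\le C,\qquad \operatorname{avg}_{B_r(a)}u\le C\log\frac{2+|a|}{r}\quad(0<r\le1).\tag{2.5}$$

### Representation

In the rest of this section and in Section 3, assume
$$\int\langle y\rangle^{-2}d\nu<\infty.\tag{H}$$
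This follows from (a). For $t\ge0$ define
$$K(x,t;y)=\log\frac{\sqrt{|x-y|^2+t^2}}{\langle y\rangle}+\frac{x\cdot y}{\langle y\rangle^2},\qquad\Phi(x,t)=\int K(x,t;y)\,d\nu(y).$$
For $(x,t)$ in a bounded set, $K$ and its $(x,t)$-derivatives are $O(|y|^{-2})$ as $y\to\infty$. Thus $\Phi$ is smooth for $t>0$.

**Lemma 4.** *The solution is smooth, and $u=p-\Phi(\cdot,0)$ for a polynomial $p$ of degree at most $\max(n-1,1)$. If (G) holds, $p$ is affine. If $n\le4$, $p$ is concave of degree at most two.*

*Proof.* For $R\ge1$,
$$\operatorname{avg}_{B_R}|K(\cdot,0;y)|\le C\min\{R\langle y\rangle^{-1},R^2\langle y\rangle^{-2}\}.$$
For $|y|\ge2R$ this is Taylor's formula. For $|y|<2R$ it holds because $|\log(|x-y|/R)|$ has bounded mean over $B_R$. By (H) and dominated convergence, $\operatorname{avg}_{B_R}|\Phi(\cdot,0)|=o(R^2)$.

Let $\widehat\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Then $\psi$ annihilates affine functions, and $\psi=(-\Delta)^{n/2}\varphi$ with $\varphi$ Schwartz. Fubini's theorem gives
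$$\int\Phi(\cdot,0)\psi=-\gamma\int\varphi\,d\nu=-\int u\psi .$$
So the Fourier transform of $u+\Phi(\cdot,0)$ is supported at the origin, and this function is a polynomial $p$.

The degree bound follows from (2.2). Under (G), (2.5) gives $\operatorname{avg}_{B_R}|p|=o(R^2)$, so $p$ is affine. In all cases $\operatorname{avg}_{B_R}p^+=o(R^2)$. Hence, if $\deg p\ge2$, the leading homogeneous part of $p$ is nonpositive. For $n\le4$ this excludes degree three and gives concavity.

On any ball $B$, $u$ differs from $-\int_B\log|x-y|\,d\nu(y)$ by a smooth function. As in [BM], Jensen's inequality gives
$$\exp\Big(-s\int_B\log|x-y|\,d\nu(y)\Big)\le\frac1{\nu(B)}\int_B|x-y|^{-s\nu(B)}d\nu(y).\tag{2.6}$$
Taking small balls, we find $f\in L^s_{\rm loc}$ for every $s<\infty$. By (2.4) the same holds for $F$. The logarithmic potential gains at least one derivative in local $L^s$ Sobolev spaces (for $n=1$, by boundedness of the Hilbert transform). The operator $I_\mu$ preserves local Sobolev regularity. Iterating gives $u\in C^\infty$. ∎

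### Two identities

The following are localized forms of the Pohozaev computations in [X, HN]. For a vector field $X$ put
$$k_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},\qquad\text{so that }|k_X|\le\operatorname{Lip}X.$$
For $\mu>0$ let $d\Pi=\frac2{|\mathbb S^n|}f(x)f(y)|x-y|^{-\mu}dx\,dy$. Both marginals of $\Pi$ equal $\nu$. Terms containing $\Pi$ are omitted if $\mu=0$.

**Lemma 5.** *Let $B$ be a ball or $\mathbb R^n$, with $\nu(B)<\infty$. Put $\Psi_B(x)=\int_B\log\frac{|x-y|}{\langle y\rangle}d\nu(y)$. For $X\in C_c^\infty(B;\mathbb R^n)$,*
$$-\varrho\int X\cdot\nabla u\,d\nu=\int\operatorname{div}X\,d\nu-\frac\mu2\iint k_X\,d\Pi,\tag{2.7}$$
$$\int X\cdot\nabla\Psi_B\,d\nu=\frac12\iint_{B\times B}k_X\,d\nu\,d\nu.\tag{2.8}$$

*Proof.* For $\mu=0$, (2.7) is an integration by parts. For $\mu>0$, replace $|x-y|^2$ by $|x-y|^2+\varepsilon^2$ in the definition of $W$. Integrating by parts and symmetrizing,
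$$-\int W_\varepsilon X\cdot\nabla f=\int fW_\varepsilon\operatorname{div}X-\frac\mu2\iint\frac{k_X\,|x-y|^2f(x)f(y)}{(|x-y|^2+\varepsilon^2)^{1+\mu/2}}\,dx\,dy .$$
The function $k_X$ is bounded and vanishes unless $x$ or $y$ lies in $\operatorname{supp}X$. So it is $\Pi$-integrable, and dominated convergence gives (2.7).

For (2.8), regularize $\Psi_B$ in the same way, differentiate and symmetrize. The right side converges by dominated convergence. The left side converges because the regularized potentials converge in $L^1_{\rm loc}$ and $FX\in C_c^\infty$. ∎

## 3. Sublinear energy growth implies finite energy

In this section assume (H), and assume that $p$ is concave of degree at most two. Define
$$w(x,t)=\Phi(x,t)-p(x).$$
Then $w(\cdot,0)=-u$, and $w$ is increasing in $t$.

**Proposition 6.** *There is $C=C(n,\mu)$ such that, for $|a|\le R$ and $0<t\le R$,*
$$\partial_tw(a,t)\le|\nabla_xw(a,t)|+\frac Ct+C\Theta(R).$$

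*Proof.* Write $\Theta=\Theta(R)$ and $B=B_{2R}(a)$. Then
$$\nu(B)\le CR\Theta,\qquad\int_{B^c}|y-a|^{-2}d\nu\le C\Theta/R.\tag{3.1}$$
Define $h$ by
$$w(x,t)=\frac12\int_B\log(|x-y|^2+t^2)\,d\nu(y)+h(x,t).$$
The function $h+p$ is an affine function plus $\int_{B^c}K\,d\nu$. Therefore
$$|D^2_{x,t}(h+p)|\le C\Theta/R\quad\text{on }B_R(a)\times[0,\infty).\tag{3.2}$$
Now translate coordinates so that $a=0$. Put
$$\phi(y)=\frac1{|y|^2+t^2},\qquad Z(y)=\phi(y)y,\qquad X=\eta_RZ,\qquad Y=Z-X,$$
$$P=t\int_B\phi\,d\nu,\qquad Q=\int_BZ\,d\nu,\qquad e=\int_BY\,d\nu,\qquad b=\nabla_xh(0,0).$$
We have $|Y|\le C/R$ and $\operatorname{Lip}Y\le C/R^2$. By (3.1) and (3.2),
$$|e|+|\partial_tw(0,t)-P|+|\nabla_xw(0,t)-(b-Q)|\le C\Theta.\tag{3.3}$$
We estimate $\mathcal I=-2\int X\cdot\nabla u\,d\nu$ from both sides.

*Upper bound.* The distance formula for inversion in $\mathbb R^{n+1}$, applied to $(x,t)$ and $(y,t)$, gives $|k_Z|\le\sqrt{\phi(x)\phi(y)}$. Suppose $|x|\le|y|$. Then $k_X=0$ unless $|x|<R$, and in that case
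$$|k_X|\le\phi(x)+CR^{-2}\le C\phi(x).$$
Thus $|k_X|\le C(\phi1_B)(x)+C(\phi1_B)(y)$ everywhere. Also $|\operatorname{div}X|\le C\phi1_B$. By (2.7),
$$\mathcal I\le CP/t.$$

*Lower bound.* Direct expansion gives
$$k_Z(x,y)=\phi(x)\phi(y)\left[t^2-x\cdot y+2\,\frac{|x|^2|y|^2-(x\cdot y)^2}{|x-y|^2}\right].$$
The last fraction is nonnegative. Since $k_X=k_Z-k_Y$, it follows that
$$\iint_{B\times B}k_X\,d\nu\,d\nu\ge P^2-|Q|^2-C\Theta^2.$$
The vector $X(y)$ is a nonnegative multiple of $y$, and $|X(y)||y|\le1$. So (3.2) and the concavity of $p$ give
$$X(y)\cdot(\nabla_xh(y,0)-b)\ge-C\Theta/R .$$
Using (2.8) and $\int X\,d\nu=Q-e$, we obtain
$$\begin{aligned}\mathcal I&\ge P^2-|Q|^2+2b\cdot(Q-e)-C\Theta^2\\&=P^2-|b-Q|^2+|b-e|^2-|e|^2-C\Theta^2.\end{aligned}$$

The two bounds give $P^2\le|b-Q|^2+C\Theta^2+CP/t$. Hence $P\le|b-Q|+C\Theta+C/t$, and (3.3) completes the proof. ∎

**Corollary 7.** *Let $|x|\le R$ and $0<s\le t\le R$. There is a point $a$ with $|a-x|\le t$ such that*
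$$w(a,t)\le w(x,s)+C\log(t/s)+Ct\,\Theta(R),\tag{3.4}$$
$$\nu(B_t(x))\le C\big(w(a,t)-w(a,t/2)\big).\tag{3.5}$$

*Proof.* Solve
$$a(s)=x,\qquad a'(\tau)=-\frac{g}{\sqrt{|g|^2+\tau^{-2}}},\qquad g=\nabla_xw(a(\tau),\tau).$$
Since $|a'|\le1$, the solution exists on $[s,t]$ and stays in $B_{2R}$. By Proposition 6 and (2.1),
$$\frac d{d\tau}w(a(\tau),\tau)\le\partial_tw-|g|+\frac1\tau\le\frac C\tau+C\Theta(R).$$
This gives (3.4) with $a=a(t)$.

For $y\in B_t(x)$ we have $|a-y|\le2t$, and so $K(a,t;y)-K(a,t/2;y)\ge\frac12\log\frac{20}{17}$. For all other $y$ this difference is nonnegative. This gives (3.5). ∎

**Proposition 8.** *If $\liminf_{R\to\infty}\Theta(R)=0$, then $V<\infty$.*

*Proof.* Let $t\ge2$, and choose $R\ge t$ with $t\Theta(R)\le1$. Corollary 7 with $x=0$ and $s=1$ gives a point $a_t$ with
$$|a_t|\le t,\qquad w(a_t,t)\le C\log t.\tag{3.6}$$

Concavity of the logarithm gives $\operatorname{avg}_{B_1(a)}K(\cdot,0;y)\le K(a,1;y)$. Also $\operatorname{avg}_{B_1(a)}p-p(a)$ is independent of $a$. Hence, by (2.5),
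$$w(a,1)\ge-\operatorname{avg}_{B_1(a)}u-C\ge-C\log(2+|a|).\tag{3.7}$$
Since $w(a_t,t/2)\ge w(a_t,1)$, estimates (3.5)–(3.7) give
$$m(t)\le C\log t\qquad(t\ge2).\tag{3.8}$$

In particular $\int\langle y\rangle^{-1}d\nu<\infty$, and we can move the linear part of $K$ into the polynomial:
$$w=\Psi-q,\qquad\Psi(x,t)=\int\log\frac{\sqrt{|x-y|^2+t^2}}{\langle y\rangle}\,d\nu(y),\tag{3.9}$$
where $q-p$ is linear. By dominated convergence,
$$\Psi(x,1)\le\int\log\Big(1+\frac{1+|x|}{\langle y\rangle}\Big)d\nu=o(|x|).$$
With (3.7) this gives $q^+=o(|x|)$. A concave polynomial of degree at most two with this property is bounded above. So (3.6) yields $\Psi(a_t,t)\le C\log t$.

The integrand of $\Psi(a_t,t)$ is at least $\log(t/\langle y\rangle)$ for $|y|<2t$. It is at least $-2t/|y|$ for $|y|\ge2t$. Thus, for $1\le r\le t$,
$$\Psi(a_t,t)\ge m(r)\log\frac tr-m(2t)\log2-2t\int_{|y|\ge2t}\frac{d\nu}{|y|}.$$
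By (3.8) the last two terms are $O(\log t)$. Divide by $\log t$ and let $t\to\infty$. We get $m(r)\le C$ with $C$ independent of $r$. ∎

## 4. Solutions of finite energy

Let $0\le\mu<n$ and suppose $\alpha:=\nu(\mathbb R^n)=2V/|\mathbb S^n|<\infty$. By Lemma 4, as in (3.9), we have $u=q-\Psi$. Here $q-p$ is linear and
$$\Psi(x)=\int\log\frac{|x-y|}{\langle y\rangle}\,d\nu(y)\le\alpha\log(1+|x|).\tag{4.1}$$
We use a standard consequence of the Tarski–Seidenberg theorem [Go]:

**(S)** For a polynomial $q$, as $r\to\infty$ the function $\max_{|x|=r}q$ is either bounded or asymptotic to $cr^s$ with $c\ne0$ and $s>0$.

**Lemma 9.** *The polynomial $q$ is bounded above, $\deg q\le n-1$, and (1.2) holds.*

*Proof.* Average $q\le u+\alpha\log(1+|x|)$ over $B_r(a)$ with $r=(2+|a|)^{-n}$. The oscillation of $q$ on this ball is bounded uniformly in $a$. So (2.5) gives $q(a)\le C\log(2+|a|)$. By (S), $q$ is bounded above. In particular it is constant if it is affine, which gives the degree bound also for $n=1$.

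It remains to bound $\Psi$ from below, for which we adapt the argument of [L]. Fix $0<\varepsilon<\alpha/2$ and a ball whose complement has $\nu$-measure less than $\varepsilon$. Let $|x|$ be large. For $y$ in that ball, the integrand in (4.1) is at least $\log|x|-C_\varepsilon$. For other $y$, use $\langle y\rangle\le2|x|\langle x-y\rangle$. This gives
$$\Psi(x)\ge(\alpha-2\varepsilon)\log|x|-C_\varepsilon-J(x),\qquad J(x)=\int_{B_1(x)}\log\frac1{|x-y|}\,d\nu(y).$$
In particular $u\le C+J$ near infinity.

Since $\nu(B_3(x))\to0$, Jensen's inequality as in (2.6) gives $\|f\|_{L^s(B_2(x))}\le C_s$ for each $s<\infty$ and all large $|x|$. By (2.4), $\|F\|_{L^2(B_1(x))}\le C|x|^n$. Split $J$ at $|x-y|=|x|^{-3}$ and apply Cauchy–Schwarz to the inner part:
$$J(x)\le3\nu(B_1(x))\log|x|+C|x|^{n-3n/2}\log|x|=o(\log|x|).$$
As $\varepsilon$ is arbitrary, (1.2) follows. ∎

**Lemma 10.** *If $\deg q\le2$, then*
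$$\alpha(2-\alpha)=4\int(\max q-q)\,d\nu.\tag{4.2}$$
*If $q$ is constant, $u$ is spherical.*

*Proof.* The polynomial $q$ attains its maximum at some point $a$, and $(x-a)\cdot\nabla q=2(q-\max q)$. Apply Lemma 5 with $B=\mathbb R^n$ and $X=(x-a)\eta_R(x-a)$. These fields are uniformly Lipschitz. As $R\to\infty$, $k_X\to1$ and $\operatorname{div}X\to n$ pointwise.

By (2.7), $-\int X\cdot\nabla u\,d\nu$ tends to $(n-\mu/2)\alpha/\varrho=\alpha$. By (2.8) and monotone convergence, it also tends to $\alpha^2/2+2\int(\max q-q)\,d\nu$. This proves (4.2).

If $q$ is constant, then $\alpha=2$. So $V=|\mathbb S^n|$ and $u=-(2+o(1))\log|x|$. In particular $e^{nu}$ and $e^{\varrho u}$ are integrable, and Theorem A applies. ∎

*Proof of Theorem 3(i) and (ii).* Part (i) is Lemma 9. In (ii), Lemma 4 and Proposition 8 give $V<\infty$ and $\deg q\le2$. By (4.2), $\alpha\le2$, with equality only if $q$ is constant. In that case $u$ is spherical. ∎

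## 5. Proof of Theorem 1

**Case (a).** Condition (H) holds, and $p$ is affine by Lemma 4. Proposition 8 gives $V<\infty$. The polynomial $q$ is affine and bounded above, hence constant. Lemma 10 finishes the proof.

We reduce the other cases to (a).

**Case (b).** The hypothesis says $\|f\|_{L^{n/\varrho}(B_R)}=o(R^{1/2})$. By HLS on $B_{2R}$,
$$m(R)\le o(R)+C\Big(\int_{B_R}f\Big)\Big(\int_{|y|>2R}f|y|^{-\mu}dy\Big).$$
If $\mu\le1$, the two factors are $O(R^\mu)$ and $o(1)$ by (2.4). If $\mu>1$, the first is $o(R^{(1+\mu)/2})$ by Hölder's inequality. Summing over dyadic annuli then shows that the second is $o(R^{(1-\mu)/2})$. In both cases $m(R)=o(R)$.

**Case (c).** For $n=1$, (2.2) gives $m(R)=o(R)$. For $n\ge2$, (2.3) and (2.5) give $L(R)=o(R)$, and again $m(R)=o(R)$.

**Case (d).** We may assume $n\ge2$.

*Step 1: (H) holds.* Put $\zeta=(1-\eta)|x|^{-2}$ and $\psi=(-\Delta)^{n/2}\zeta$. We claim that $|\psi|\le C\langle x\rangle^{-2n}$. This is clear for $n=2$.

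For $n\ge3$, $\widehat\zeta$ is locally integrable and rapidly decreasing, so $\psi$ is bounded. Since $(n-2)|x|^{-2}=\Delta\log|x|$, the distribution $(-\Delta)^{n/2}|x|^{-2}$ is supported at the origin. Away from the origin, therefore, $\psi=-(-\Delta)^{n/2}(\eta|x|^{-2})$. This is $O(|x|^{-2n})$ at infinity, because $\eta|x|^{-2}$ is integrable with compact support. The claim follows.

Test the equation with $\zeta-R^{-2}\zeta(\cdot/R)=(\eta_R-\eta)|x|^{-2}\ge0$. We get
$$\int(\eta_R-\eta)|y|^{-2}d\nu\le CL(1)+CR^{-2}L(R).$$
The right side is bounded: use (2.2) if $n=2$, and (G), (2.3), (2.5) if $n\ge3$. So (H) holds. By Lemma 4, $p$ is affine, and Corollary 7 is available.

*Step 2: a bound on $W$ where $f$ is not small.* Since $u$ is bounded above, $w\ge-u\ge-C$. By (2.4), $W+F\le C\langle x\rangle$.

Let $R=2^k$ with $k\ge1$, and put $\Theta_k=\Theta(2^k)$. Let $x\in B_R$ satisfy $f(x)\ge R^{-n-1}$, so that $w(x,0)\le Ck$. Take $s=1/R$. Since $\frac12\log(1+\tau^2)\le\min(\tau,\tau^2)$,
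$$w(x,s)-w(x,0)\le s\int_{B_1(x)}\frac{d\nu}{|x-y|}+s^2\int_{B_1(x)^c}\frac{d\nu}{|x-y|^2}\le CsR+Cs^2R^2\le C.$$
Here we used $n\ge2$ and (H). Corollary 7 now gives
$$\nu(B_t(x))\le C(k+t\Theta_k)\qquad(1\le t\le R).$$
By the definition of $\nu$, we have $\big(\int_{B_t(x)}f\big)^2\le Ct^\mu\nu(B_t(x))$. The regions $|y-x|<1$ and $|y-x|\ge R$ contribute at most $C$ to $W(x)$, by the boundedness of $f$ and (2.4). Summing over the remaining dyadic annuli and using $0<\mu\le1$,
$$W(x)\le C+C\sum_{j=1}^k2^{-j\mu/2}(k+2^j\Theta_k)^{1/2}\le CkR^{1-\mu}(1+\Theta_k^{1/2}).$$

*Step 3: conclusion.* Put $\varepsilon_k=2^{-k\mu}\int_{B_{2^k}}f$. Then $\varepsilon_k\ge c2^{-k}$, and $\sum\varepsilon_k<\infty$ by (2.4). The part of $B_R$ where $f<R^{-n-1}$ has $\nu$-measure at most $C$. So Step 2 yields
$$2^{-k}m(2^k)\le Ck\varepsilon_k(1+\Theta_k^{1/2}).$$
Using both inequalities in (2.1), we obtain
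$$\Theta_k\le C\beta_k(1+\Theta_k^{1/2}),\qquad\beta_k=\sum_{j\ge k}2^{(k-j)/2}j\varepsilon_j.$$
Since $j/k\le1+j-k$, we have $\sum_k\beta_k/k\le C\sum_j\varepsilon_j<\infty$. Hence $\liminf\beta_k=0$, and therefore $\liminf\Theta_k=0$. This is (a). ∎

## 6. Existence

Write $N(g)=gI_\mu g$, or $N(g)=g$ if $\mu=0$. If $(-\Delta)^{n/2}v$ is a positive constant multiple of $N(e^{\varrho v})$, then $v$ plus a suitable constant solves (1.1). Sets of probability measures below carry the weak topology.

### Proof of Theorem 2

Let $d=n-1$. If $\mu>1$ and $g$ depends only on $z=x'\in\mathbb R^d$, then
$$I_\mu g=c\,|z|^{1-\mu}*g,$$
with the convolution taken in $\mathbb R^d$. Note that $0<\mu-1<d$.

For large $M$, let $\mathcal K$ be the set of $O(d)$-invariant probability measures $\lambda$ on $\mathbb R^d$ with $\int|y|\,d\lambda\le M$. It is convex and compact. Define
$$G_\lambda(z)=\int(|z-y|-|y|)\,d\lambda(y),\qquad g_\lambda=e^{-\varrho G_\lambda},\qquad T\lambda=\frac{N(g_\lambda)\,dz}{\int_{\mathbb R^d}N(g_\lambda)}.$$
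The function $G_\lambda$ is radial and convex, and $(|z|-M)^+\le G_\lambda\le|z|$. Hence $\int N(g_\lambda)\ge c$, and the density of $T\lambda$ is at most $CM^de^{-\varrho(|z|-M)^+}$. The constants do not depend on $M$ or $\lambda$.

This density is radially nonincreasing, because convolution preserves that property. Take $r=(1+\frac1{2d})M$. Comparing with the uniform distribution on $B_r$, and using the exponential bound outside $B_r$, we get
$$\int|z|\,d(T\lambda)\le\frac{d}{d+1}\,r+o(1)=\frac{2d+1}{2d+2}M+o(1)\qquad(M\to\infty).$$
So $T\mathcal K\subset\mathcal K$ for large $M$.

The kernel of $G_\lambda$ is bounded and continuous in $y$, so $T$ is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point $\lambda$.

In $\mathbb R^d$, $-|z|$ is a positive multiple of a fundamental solution of $(-\Delta)^{(d+1)/2}$. For $\varphi\in C_c^\infty(\mathbb R^n)$ we have $\int(-\Delta)^{n/2}\varphi\,dx_n=(-\Delta_{x'})^{(d+1)/2}\int\varphi\,dx_n$. Thus $v(x)=-G_\lambda(x')$ satisfies $(-\Delta)^{n/2}v=cN(e^{\varrho v})$ with $c>0$.

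As $v=-|x'|+O(1)$ and $n\ge2$, we have $\int|v|\langle x\rangle^{-2n}<\infty$. Adding a constant gives the required solution. Its energy in $B_R$ is $O(R)$ because $N(g_\lambda)\in L^1(\mathbb R^d)$. ∎

### Proof of Theorem 3(iii) and (iv)

Let $\alpha=2V/|\mathbb S^n|$. For a probability measure $\lambda$ on $\mathbb R^n$ put $\Psi_\lambda(x)=\int\log\frac{|x-y|}{\langle y\rangle}d\lambda(y)$. Polynomials $q$ of degree at most $n-1$ are annihilated by $(-\Delta)^{n/2}$. So it suffices to solve
$$\lambda=\frac{N(g)\,dx}{\int N(g)},\qquad g=e^{\varrho(q-\alpha\Psi_\lambda)}\in L^{n/\varrho}(\mathbb R^n).\tag{6.1}$$
Indeed, $u=q-\alpha\Psi_\lambda+\text{const}$ is then a solution with $\nu=\alpha\lambda$ and $e^u\in L^n$. Lemma 9 gives (1.2).

*Part (iii).* We adapt the variational method of [CC, H1]. Let $\sigma$ be normalized surface measure on $\mathbb S^n$. Let $H$ be the space of mean-zero functions in $H^{n/2}(\mathbb S^n)$, with norm
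$$\|v\|^2=\sum_{k\ge1}\omega_k\|v_k\|_{L^2(\sigma)}^2,\qquad\omega_k=\frac{\Gamma(n+k)}{\Gamma(n)\Gamma(k)}.$$
Here $v_k$ is the spherical harmonic component of degree $k$. We use two facts from [B]:

- $\log\int e^v d\sigma\le\|v\|^2/(2n)$ for $v\in H$.
- On $L^2(\sigma)$, the kernel $-2\log|\xi-\xi'|$ acts on harmonics of degree $k\ge1$ as multiplication by $1/\omega_k$.

Let $S:\mathbb R^n\to\mathbb S^n$ be inverse stereographic projection and $U=\log\frac2{1+|x|^2}$. Set
$$g_v=e^{\varrho(q+\alpha U/2+v\circ S)},\qquad\mathcal J(v)=\|v\|^2-\frac\alpha{2\varrho}\log\int N(g_v).$$
By (S), $q+\alpha U/2\le U+C$. Hence $\int g_v^{n/\varrho}\le C\int e^{nv}d\sigma$. By HLS and the first fact,
$$\mathcal J(v)\ge(1-\alpha/2)\|v\|^2-C.$$
This is coercive because $\alpha<2$.

By Rellich's theorem and the first fact, weak convergence of $v$ in $H$ implies strong convergence of $g_v$ in $L^{n/\varrho}$. So $\mathcal J$ has a minimizer $v$. With $\lambda=N(g_v)\,dx/\int N(g_v)$, it satisfies
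$$2\langle v,\psi\rangle_H=\alpha\int\psi\circ S\,d\lambda$$
for all smooth $\psi\in H$. By the second fact, $v(\xi)=-\alpha\int\log|\xi-Sy|\,d\lambda(y)+\text{const}$.

Finally, $|Sx-Sy|=e^{(U(x)+U(y))/2}|x-y|$. Therefore $v\circ S+\alpha U/2=-\alpha\Psi_\lambda+\text{const}$, which is (6.1).

*Part (iv).* Following an idea of Hyder [H2], we use a quartic polynomial. Take
$$q=-A(|x|^2-1)^2,\qquad A\ge1.$$
Its degree is at most $n-1$ because $n\ge5$. Let $\mathcal K$ be the compact convex set of radial probability measures on $\mathbb R^n$ with $\int|\log|y||\,d\lambda\le1$.

Let $\ell(x,y)$ be the mean of $\log|x-y'|$ over the sphere $|y'|=|y|$. The function $\ell-\log\max(|x|,|y|)$ is continuous away from $(0,0)$ and homogeneous of degree zero, hence bounded. It follows that
$$|\Psi_\lambda(x)-\log\langle x\rangle|\le C(n)\qquad(\lambda\in\mathcal K).$$
It also follows that $\Psi_\lambda(x)$ is continuous in $\lambda$ for each $x\ne0$.

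Define $T\lambda$ by the right side of the first equation in (6.1). The following constants are independent of $A$ and $\lambda$. We have $g\le Ce^{\varrho q}$, and so $I_\mu g\le C$. Also $g\ge c$ on the shell $1<|x|<1+A^{-1/2}$, and so $\int N(g)\ge c/A$. The density of $T\lambda$ is therefore at most $CAe^{\varrho q}$. Consequently
$$\int|\log|y||\,d(T\lambda)\le\frac12+CA\int_{|\log|y||>1/2}|\log|y||\,e^{-\varrho A(|y|^2-1)^2}dy\le1$$
for large $A$. Thus $T$ maps $\mathcal K$ to itself. It is continuous by dominated convergence, and a Schauder–Tychonoff fixed point solves (6.1). ∎
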